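# Computing the Fréchet Distance Between Uncertain Curves Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

An uncertain curve specifies a region for each of its vertices. Given two such curves, one wants to place the vertices so that the Fréchet distance is as small, or as large, as possible. Several variants of this problem are known to be NP-hard, but this does not tell us whether an optimal placement can be found by combinatorial search at all.

We show that these problems are as hard as solving arbitrary systems of real polynomial equations. Maximising the Fréchet distance is ∃ℝ-complete in the plane with line segments as regions. In the same setting, both minimising and maximising the weak Fréchet distance are ∃ℝ-complete. None of these problems is therefore in NP unless NP = ∃ℝ. Unconditionally, a rational placement of $n$ vertices that meets the threshold may need $2^{\Omega(\sqrt n)}$ bits.

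We also show that minimising the Fréchet distance is ∃ℝ-complete for axis-parallel boxes when the dimension is part of the input. In that setting it is ∃ℝ-hard even to approximate the minimum within any factor.

## 1 Introduction

The Fréchet distance compares two curves by traversing them simultaneously: it is the length of the shortest leash that lets two walkers get from start to end without turning back. If they may turn back, we get the *weak* Fréchet distance. Both can be computed in polynomial time for polygonal curves [4].

Measured curves do not have exact vertices, so one may replace each vertex with a region known to contain it. The distance then depends on where the vertices are placed. Finding its smallest possible value is the *lower bound* problem, and finding its largest possible value is the *upper bound* problem.

For the discrete Fréchet distance, Ahn et al. [3] solve the lower bound problem in polynomial time in fixed dimension, and Fan and Zhu [9] prove that the upper bound problem is NP-hard. Buchin et al. [5] prove that both problems are NP-hard for the continuous distance in the plane. Buchin, Löffler, Ophelders, Popov, Urhausen, and Verbeek [6] solve the lower bound problem in 1D in polynomial time, for both the Fréchet distance and its weak variant. They also show NP-hardness of the upper bound problem in 1D and of the weak lower bound problem in 2D.

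The starting point of [6] is a difficulty that NP-hardness does not explain. When the regions are continuous, there is no obvious finite set of placements to try. The authors respond with a framework, valid in any dimension, that propagates entire sets of feasible positions and directions. It is natural to ask whether such algebraic machinery is necessary.

We answer this using the class ∃ℝ. It consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains NP and is commonly conjectured to be larger; see [12] for a survey. Table 1 lists our results.

**Table 1.** Complexity of the continuous distances between two uncertain curves. Bold entries are new.

| | 1D | 2D | Dimension in the input |
|---|---|---|---|
| Lower bound, Fréchet | polynomial [6] | NP-hard [5] | **∃ℝ-complete** |
| Lower bound, weak Fréchet | polynomial [6] | **∃ℝ-complete** | **∃ℝ-complete** |
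| Upper bound, Fréchet | NP-hard [6] | **∃ℝ-complete** | **∃ℝ-complete** |
| Upper bound, weak Fréchet | not considered | **∃ℝ-complete** | **∃ℝ-complete** |

The first row determines the complexity of the general problem posed in [6, Section 3]. In the second row, one extra dimension takes the problem from polynomial time to ∃ℝ-completeness. The third row affects an earlier classification: the arXiv version of [5] lists the upper bound problem for line segments as NP-complete. Its hardness proof is unaffected, but for two uncertain curves, membership in NP would imply NP = ∃ℝ.

We do not settle the lower bound Fréchet distance in *fixed* dimension. Our planar results also do not cover disks as regions, the discrete distances, or the case where one curve is precise.

We treat the lower bound Fréchet distance in Section 3. In Section 4 we develop a common approach for the planar problems, which we apply in Sections 5 and 6. The main obstacle there is that the Euclidean leash makes all our constraints non-linear, so we cannot even add two numbers exactly. We therefore force the computation to take place at a doubly exponentially small scale. Combining tiny scales with Taylor expansion is an idea of Miltzow and Schmiermann [11], developed in connection with packing problems [2]. Their theorems assume exact addition, so we prove what we need directly. Shaping the free space into a prescribed system of corridors follows the spirit of the reductions in [6, 7].

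## 2 Preliminaries

A polygonal curve is given by its sequence of vertices. An *uncertain curve* $\mathcal U=\langle u_1,\dots,u_m\rangle$ is a sequence of regions in $\mathbb R^d$. Our regions are closed line segments or axis-parallel boxes with rational coordinates, possibly degenerate. A *realisation* $\pi\Subset\mathcal U$ is a polygonal curve whose $i$-th vertex lies in $u_i$.

The *$\delta$-free space* of curves $\pi$ and $\sigma$ is the set of parameter pairs $(s,t)$ for which $\pi(s)$ and $\sigma(t)$ have Euclidean distance at most $\delta$. We have $d_{\mathrm{wF}}(\pi,\sigma)\le\delta$ if and only if the free space contains a path from the pair of start points to the pair of end points. We have $d_{\mathrm F}(\pi,\sigma)\le\delta$ if and only if it contains such a path that is non-decreasing in both coordinates [4]. The superscripts $\min$ and $\max$ denote the extreme values over all pairs of realisations.

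A problem is in ∃ℝ if its yes-instances have real certificates that a real RAM can verify in polynomial time [8]. We can use the realisations as the certificate and run the decision algorithms of [4]. So all the decision problems below are in ∃ℝ, and we only need to prove hardness.

We reduce from the following problem, which is ∃ℝ-complete [1].

**Problem 1.** ETR-INV: Given equations of the forms $a=1$, $a+b=c$, and $a\cdot b=1$, decide if they have a solution with all variables in $[1/2,2]$.

The *size* of an instance is its total number of variables and equations.

**Lemma 2.** *There is a constant $c_0$ with the following property. If an instance of size $s$ has an assignment in $[1/2,2]$ that satisfies every equation with error below $2^{-2^{c_0s}}$, then it has an exact solution.*

*Proof.* We use the following theorem of Jeronimo, Perrucci, and Tsigaridas [10]. Consider a compact connected set in $\mathbb R^n$, $n\ge 2$, defined by $m$ non-strict polynomial inequalities, and a further polynomial $g$. Suppose all these polynomials have degree at most an even number $D$ and integer coefficients of absolute value at most $H$, where $H\ge 2n+2m$. Then the minimum of $g$ on the set is zero or has absolute value at least $(2^{4-n/2}HD^n)^{-n2^nD^n}$.

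Apply this to the cube $[1/2,2]^n$ and the sum of the squared errors, with $D=4$ and $H=O(s)$. A non-zero minimum is at least $2^{-2^{O(s)}}$, which gives the claim. ∎

## 3 Lower Bound Fréchet Distance

We begin with the general problem of [6], using products of intervals as regions.

**Problem 3.** LOWER BOUND FRÉCHET: Given $d$, uncertain curves $\mathcal U$ and $\mathcal V$ in $\mathbb R^d$, and $\delta>0$, decide if $d_{\mathrm F}^{\min}(\mathcal U,\mathcal V)\le\delta$.

We make the curves execute a program with $T$ steps on $r$ real registers. Let $d=r+2$ and $\delta=1$. The first coordinate is *time*, and the next $r$ coordinates are the registers. The last coordinate is $0$ on all of $\mathcal U$ and $1$ on all of $\mathcal V$. Unless we restrict it, a register coordinate ranges over $[-100,100]$.

Both curves have a box at each of the times $0,1,\dots,T$. The first box of $\mathcal U$ sets the initial ranges of the registers. Between times $i$ and $i+1$, the curve $\mathcal V$ has two more boxes: an *early* box with time range $[i+0.001,\,i+0.499]$, followed by a *middle* box at time $i+1/2$.

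Because of the last coordinate, matched points must agree in all other coordinates. Time increases strictly along every realisation. Hence $d_{\mathrm F}^{\min}(\mathcal U,\mathcal V)\le1$ if and only if some function $f\colon[0,T]\to[-100,100]^r$ starts in the initial ranges, is affine on every $[i,i+1]$, and has a graph that meets all early and middle boxes.

**Instruction level.** The *value* of register $k$ at time $i$ is $(-1)^if_k(i)$. Fix the step from $i$ to $i+1$, and denote the values before and after it by $z_k$ and $z_k'$. Define
$$g_k(t)=(-1)^if_k(i+t)=(1-t)z_k-tz_k'.$$
The middle box can prescribe $g_k(1/2)$ for any registers we like. The early box can prescribe $g_k(t)$ for any registers at a common, unspecified $t\in[0.001,0.499]$.

The condition $g_k(1/2)=0$ means $z_k'=z_k$; we say that it *keeps* register $k$. Each of the following instructions keeps all registers that it does not mention.

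- *Free $k,l$.* We impose nothing on $k$ and $l$, so they may take new values.
- *Scale $k,l$.* The early box requires $g_k(t)=g_l(t)=0$. Both values are then multiplied by the same factor $(1-t)/t$. Every factor in $[2,32]$ can be attained.
- *Check $z_l=\alpha z_k+\beta$.* We keep $k$ and require $g_l(1/2)=\beta$. Then $g_k(t)=(1-2t)z_k$ and $g_l(t)=\beta+(1-2t)(z_l-\beta)$. The early box requires $g_k(t)=1/4$ and $g_l(t)=\beta+\alpha/4$, which forces the equation. Conversely, if the equation holds and $z_k\in[1/2,32]$, then a suitable $t$ exists. This step subtracts $2\beta$ from $z_l$, so we restore the value in a second step with $g_l(1/2)=-\beta$.

**Formula level.** Given an ETR-INV instance, we use one register with initial range $[1/2,2]$ for each variable. We also use one register with value $1$, auxiliary registers with initial range $[1/2,32]$, and two scratch registers $k,l$. Only the scratch registers are ever freed or scaled.

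To enforce $z=x\cdot y$ for three non-scratch registers, we proceed as follows.

1. Free $k,l$.
2. Check $z_k=x$ and $z_l=1$.
3. Scale $k,l$.
4. Check $z_k=z$ and $z_l=y$.

This forces the equation. It can be carried out whenever the equation holds and $y\in[2,32]$.

The equation $a=1$ is a single check. We rewrite the other equations with fresh auxiliary registers $p,q,u,v$:
$$ab=1:\qquad p=4b,\quad q=4,\quad q=a\cdot p;$$
$$a+b=c:\qquad p=8b,\quad q=8c,\quad p=a\cdot u,\quad q=a\cdot v,\quad v=u+8.$$
The new equations imply the original ones. Conversely, a solution in $[1/2,2]$ gives auxiliary values in $[2,32]$, so all instructions can be carried out within $[-100,100]$. The construction takes polynomial time.

If we drop the last coordinate, the same instance asks whether the lower bound is zero. Any multiplicative approximation would decide this.

**Theorem 4.** *LOWER BOUND FRÉCHET is ∃ℝ-complete for axis-parallel boxes. Approximating $d_{\mathrm F}^{\min}$ within any factor is ∃ℝ-hard in this setting.*

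## 4 Curves in the Plane: General Approach

In the plane we cannot give each variable its own coordinate. Instead, variables will be vertices of $\mathcal V$, and each constraint will be checked by one edge of $\mathcal U$. We first study these constraints on their own. Then we show how to make prescribed vertices and edges meet in the free space. From now on, $\delta=1$.

### 4.1 Systems of Sliding Points

Define $\varphi\in(0,\pi)$ by $\tan(\varphi/2)=10^{-4}$. Let $\nu_k=(\sin k\varphi,\cos k\varphi)$ and $B_0=(0,-1)$. The lines $\nu_k\cdot(p-B_0)=2$ are tangent to the circle of radius $2$ around $B_0$. Let $Q_k$ be the intersection of tangents $k$ and $k+1$.

The segment $Q_{k-1}Q_k$ has midpoint $B_0+2\nu_k$ and half-length $\ell=2\tan(\varphi/2)$. All these quantities are rational, and $Q_{-4},\dots,Q_3$ lie within $0.002$ of $(0,1)$.

Let $\rho>0$ be small. A *sliding point* has a *value* $t\in[-\rho,\rho]$ and is of one of the following kinds:

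- a *bottom point* $B_0+(t,0)$;
- a *top point of kind $k$*, located at $Q_k+t(\nu_{k+1}-\nu_k)$, where $-4\le k\le3$.

We may also fix the value of a point. Its region is therefore a segment or a single point.

A *test of type $k$*, where $|k|\le3$, consists of a top point $A$ of kind $k-1$, a top point $C$ of kind $k$, and a bottom point $B$. Its *excess* is
$$h=\operatorname{dist}(B,\text{line }AC)-2.$$
A *system* is a set of sliding points together with a list of tests on them. We consider two modes: in the *wide* mode a test passes if $h>0$, and in the *narrow* mode it passes if $h\le0$. A *solution* assigns values so that all tests pass.

**Test level.** Let $s,t,x$ be the values of $A,C,B$, and let $\gamma=1-\cos\varphi$. In direction $\nu_k$, the three points are displaced by $\gamma s$, $-\gamma t$, and $x\sin k\varphi$. When all values are zero, the foot of $B$ on $AC$ is the midpoint. Since $h$ is smooth,
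$$h=\tfrac{\gamma}{2}(s-t)-x\sin k\varphi+O(s^2+t^2+x^2).\tag{1}$$

For $k=0$ we can say more. If $s=t=0$, then $A=(-\ell,1)$ and $C=(\ell,1)$. So for every $x$ we have $h=0$, and the foot of $B$ is $(x,1)$. Expanding in $s$ and $t$ only gives
$$h=\tfrac{\gamma}{2\ell}\big((\ell-x)s-(\ell+x)t\big)+O(s^2+t^2),\tag{2}$$
uniformly for small $x$. There is no $x^2$ in this error term, and this will let us multiply.

**Gadget level.** A *gadget* is a system in which some points are designated as *inputs* $y$ and some as *parameters* $x$. It is *satisfiable* at $(x,y)$ if these values extend to a solution. A *form* is a function $F(x;y)$ that is linear in $y$, with coefficients polynomial in $x$. We write $\|y\|$ for the maximum norm.

**Definition 5.** A gadget *models* a form $F$ if there is a constant $K\ge1$ such that, for all $\rho\le1/K$ and all $x,y$ with entries in $[-\rho,\rho]$:

- (S) if the gadget is satisfiable at $(x,y)$, then $F(x;y)\ge-K\|y\|^2$;
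- (C) if $\|y\|\le\rho/K$ and $F(x;y)>K\|y\|^2$, then the gadget is satisfiable at $(x,y)$.

The property is preserved if we increase $K$, multiply $F$ by a positive constant, fix an input to $0$, or identify inputs of the same kind.

In the wide mode, a single test models the main term of (1). A test of type $0$ also models the main term of (2), with $x$ as a parameter. In the narrow mode, the tests model the negatives of these terms.

We combine gadgets by an approximate version of Fourier–Motzkin elimination.

**Lemma 6.** *Suppose two gadgets model $F_1(x;y)-a(x)t$ and $F_2(x;y)+b(x)t$, where $a(0),b(0)>0$. Suppose they share only the input $t$ and points of $x$ and $y$. Then their union, with $t$ no longer an input, models $F=bF_1+aF_2$.*

*Proof.* Let $K$ be a constant for both gadgets. For small $\rho$, the functions $a$ and $b$ lie between positive constants. The hidden constants below do not depend on $\rho$.

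For (S), take a solution and let $z=\max(\|y\|,|t|)$. Then
$$at\le F_1+Kz^2\qquad\text{and}\qquad -bt\le F_2+Kz^2.$$
As $z\le\rho$, this gives $|t|\le O(\|y\|)+O(\rho)z$. For small $\rho$, it follows that $z=O(\|y\|)$. Adding the two inequalities with weights $b$ and $a$ yields $F\ge-O(\|y\|^2)$.

For (C), choose $t=(F_1/a-F_2/b)/2$, so that $|t|=O(\|y\|)$. The two forms then take the values $F/(2b)$ and $F/(2a)$. If the constant for the union is large enough, the hypothesis of (C) for the union implies it for both gadgets. ∎

**Lemma 7.** *Let $L_0,L_1,L_2$ be linear forms with rational coefficients. In either mode, there is a gadget that models $L_0(y)+x_1L_1(y)+x_2L_2(y)$ and whose inputs and parameters are bottom points.*

*Proof.* Take three tests of types $k-1,k,k+1$, with bottom values $u,v,w$. Let consecutive tests share a top point, and fix the two outer top points to $0$. We eliminate the two shared points with Lemma 6. By (1), the result models
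$$\mp\big(u\sin(k-1)\varphi+v\sin k\varphi+w\sin(k+1)\varphi\big),$$
where the sign depends on the mode. Using both $k=2$ and $k=-2$, we obtain in either mode both forms $\pm(au+bv+cw)$, where $(a,b,c)=(\sin\varphi,\sin2\varphi,\sin3\varphi)$.

Now eliminate $u$ and $w$ from
$$au+by_0+cw,\qquad-(au+by_1),\qquad-(by_2+cw).$$
Up to a positive factor, this gives $y_0-y_1-y_2$. Reversing all signs gives its negative. Fixing one input to $0$ gives $\pm(t-y)$ and $\pm(t+y)$.

If we can model $\pm(t-L)$ and $\pm(t-L')$, then two eliminations give $\pm(t-L-L')$. By induction, we can model $\pm(t-L)$ for every integer form $L$. Fixing $t=0$ and dividing by a positive integer, we can model every rational linear form.

This lets us substitute a rational linear form $L$ for any input $u$ whose coefficient is non-zero at $x=0$: we eliminate $u$ against the appropriate one of $\pm(L-u)$.

Next take the three tests with $k=0$, and treat the middle bottom point as a parameter $x$. Using (2) for the middle test, elimination gives
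$$\pm\big((\ell-x)u-(\ell+x)w\big).$$
Substitute $u=\pm(L_0/\ell-L_1)/2$ and $w=\pm(-L_0/\ell-L_1)/2$, with the same sign. The result is $L_0+xL_1$.

Finally, eliminate $t$ from $L_0+x_1L_1-t$ and $t+x_2L_2$. ∎

**Formula level.** We now assemble the reduction. Its first part generates a positive but tiny unit $\varepsilon$ and a tolerance $\mu$ of order $\varepsilon^2$. Its second part represents each variable $a$ by a point with value $a\varepsilon$.

**Lemma 8.** *Fix a mode and a sufficiently small rational $\rho>0$. Given an ETR-INV instance, we can construct in polynomial time a system that has a solution if and only if the instance does.*

*Proof.* All points named below are bottom points. To *impose* a form means to add its gadget from Lemma 7, with fresh internal points.

Take points $w_0,\dots,w_{N+1}$ and $x_0,\dots,x_N$, where $w_0$ is fixed. For $0\le i\le N$, impose
$$x_i-\Lambda w_i,\qquad3\Lambda w_i-x_i,\tag{3}$$
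$$w_{i+1}-x_iw_i,\qquad3x_iw_i-w_{i+1}.\tag{4}$$
Here $x_i$ is an input in (3) and a parameter in (4). Write $\varepsilon=w_N$ and $\mu=w_{N+1}$.

For each variable $a$, take a point $\hat a$. Impose the following forms:
$$\begin{aligned}
&\text{for each variable }a: && \mu+\hat a-\varepsilon/2,\quad \mu+2\varepsilon-\hat a;\\
&\text{for }a=1: && \mu\pm(\hat a-\varepsilon);\\
&\text{for }a+b=c: && \mu\pm(\hat a+\hat b-\hat c);\\
&\text{for }ab=1: && \mu\pm(x\varepsilon-\kappa\hat a),\quad\mu\pm(x\hat b-\kappa\varepsilon).
\end{aligned}\tag{5}$$
In the last line, $x$ is a fresh parameter and $\kappa$ is a parameter fixed to $\rho/4$.

We choose the constants in the following order.

1. The finitely many gadgets in (4) and (5) do not depend on $\Lambda$. Let the integer $K$ be a common constant for them.
2. Set $\Lambda=4K$, and let the integer $K'\ge K$ be a constant for the gadgets in (3).
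3. Require $\rho\le1/(100\Lambda K')$, and set $w_0=\rho/(100\Lambda^2K')$.

We choose $N$ at the end.

Suppose the instance has a solution. Set $x_i=2\Lambda w_i$, $w_{i+1}=4\Lambda w_i^2$, and $\hat a=a\varepsilon$. For each equation $ab=1$, set $x=\kappa a$. All inputs have absolute value at most $\rho/K'$. Moreover:

- the forms (3) equal $\Lambda w_i>K'(2\Lambda w_i)^2$;
- the forms (4) equal $2\Lambda w_i^2>Kw_i^2$;
- the forms (5) are at least $\mu=4\Lambda\varepsilon^2>K(2\varepsilon)^2$.

By (C), every gadget is satisfiable.

Conversely, suppose the system has a solution. By the choice of $\rho$, every error term in (S) is at most $\|y\|/400$.

Assume $w_i>0$, and let $z=\max(|x_i|,w_i)$. From (3) we get
$$\Lambda w_i-z/400\le x_i\le3\Lambda w_i+z/400.$$
Hence $z\le4\Lambda w_i$ and $\Lambda w_i/2\le x_i\le4\Lambda w_i$.

Now let $z'=\max(w_i,|w_{i+1}|)$. From (4) we get $|w_{i+1}|\le3\rho w_i+z'/400<z'$, so $z'=w_i$. Applying (S) to (4) again,
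$$0<(\Lambda/2-K)w_i^2\le w_{i+1}\le(12\Lambda+K)w_i^2\le13\Lambda w_i^2.$$
Since $13\Lambda w_0\le1/2$, induction gives $0<13\Lambda w_i\le2^{-2^i}$. In particular,
$$0<\varepsilon\le2^{-2^N}\qquad\text{and}\qquad0<\mu\le13\Lambda\varepsilon^2\le\varepsilon/2.\tag{6}$$

The first line of (5) gives $|\hat a|\le2.5\varepsilon+\max(|\hat a|,\varepsilon)/400$, so $|\hat a|\le3\varepsilon$. Thus each form in (5), with $\mu$ removed, is at least $-\mu-9K\varepsilon^2\ge-\tau\varepsilon$, where $\tau=16\Lambda\varepsilon$.

Assign $a=\hat a/\varepsilon$ to each variable. These values lie within $\tau$ of $[1/2,2]$ and satisfy the linear equations with error at most $\tau$. For an equation $ab=1$, we have
$$\kappa|ab-1|\le|\kappa a-x|\,|b|+|xb-\kappa|\le4\tau.$$
Move each value to the nearest point of $[1/2,2]$. All errors are now $O(\varepsilon)$, with a constant independent of the instance.

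Let $s$ be the size of the instance, and take $N=\lceil c_0s\rceil+c_1$ for a sufficiently large integer constant $c_1$. By (6) and Lemma 2, the instance has a solution. The system has size $O(s)$. ∎

### 4.2 Checking a Test with One Edge

For $|k|\le3$, consider the line $\nu_k\cdot(p-B_0)=1$. Let $S_k^-$ and $S_k^+$ be the vertical segments of half-length $10^{-5}$ centred on this line at $x=-1/2$ and $x=1/2$. A *probe of type $k$* is a segment from a point of $S_k^-$ to a point of $S_k^+$.

Every probe lies in the strip $|y|\le0.001$. Its upward normal makes an angle of at most $2\cdot10^{-5}<\varphi/4$ with $\nu_k$.

**Lemma 9.** *For sufficiently small $\rho$, the following hold for every test $(A,C,B)$ of type $k$.*

1. *Some probe of type $k$ has distance more than $1$ from all three points if and only if $h>0$.*
2. *Some probe of type $k$ has distance at most $1$ from all three points if and only if $h\le0$.*

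*Proof.* The following statements hold with slack when all values are zero, and hence hold for small $\rho$.

- The points $A,C$ lie within $0.01$ of $(0,1)$, and $B$ lies within $0.01$ of $(0,-1)$.
- The foot $F$ of $B$ on the line $AC$ lies between $A$ and $C$.
- The vectors $A-B$ and $C-B$ lie on opposite sides of $\nu_k$, at angles greater than $\varphi/4$.
- The line parallel to $AC$ halfway between $B$ and $F$ meets both $S_k^-$ and $S_k^+$.

By the first statement, $A$ and $C$ lie above every probe and $B$ lies below it. Their distances to the probe equal their distances to its supporting line. By the last statement, some probe has distance $1+h/2$ from all three points. This proves both 'if' directions.

For the converse, let $\nu$ be the upward unit normal of a probe. If all three distances exceed $1$, then $\nu\cdot(X-B)>2$ for $X=A$ and $X=C$, and so also for $X=F$. Hence $2+h=|F-B|>2$.

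If all three distances are at most $1$, then $\nu\cdot(X-B)\le2$ on the whole segment $AC$. By the third statement, the ray from $B$ in direction $\nu$ meets this segment in some point $X$. Then $2+h\le|X-B|=\nu\cdot(X-B)\le2$. ∎

From now on, $\rho$ is a constant small enough for Lemmas 8 and 9. In particular, all sliding points lie within $0.01$ of $(0,\pm1)$.

### 4.3 Mazes in the Free Space

Consider a system with points $P_1,\dots,P_q$ and $p$ tests. Take a grid graph with columns $1,\dots,m$ and rows $1,\dots,n$, where $n=2q+2$. A vertical edge between rows $2j$ and $2j+1$ is a *point edge* for $P_j$.

Assign each test its own *test column*. Test columns must be pairwise non-adjacent and different from columns $1$ and $m$. The other columns are *ordinary*.

A *maze* declares the edges of the grid open or closed, subject to three rules.

1. In an ordinary column, all point edges are open.
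2. In a test column, all vertical edges other than point edges are closed.
3. The point edges of a test column are *switches*. Their state depends on a placement of the points and a choice of one probe per test. The switch for $P_j$ is open if and only if $P_j$ is within distance $1$ of the probe of that column.

We may declare the remaining edges as we like.

**Lemma 10.** *Given a maze, we can construct in polynomial time uncertain curves $\mathcal U$ and $\mathcal V$ in the plane, with segments and points as regions. Realisations $\pi\Subset\mathcal U$ correspond to choices of probes, and realisations $\sigma\Subset\mathcal V$ correspond to placements of the points. For all realisations:*

1. *$d_{\mathrm{wF}}(\pi,\sigma)\le1$ if and only if there is an open path from $(1,1)$ to $(m,n)$;*
2. *if there is such a path that only goes up and right, then $d_{\mathrm F}(\pi,\sigma)\le1$.*

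*Proof.* Each curve alternates between *rooms* and *gates*, starting and ending with a room. The rooms of $\mathcal U$ correspond to the columns, and the rooms of $\mathcal V$ to the rows. Each gate is a single vertex. The idea is that a walker can pass a gate only while the other walker stands on its *key*.

Choose distinct rational unit vectors $e_1,\dots,e_{n-1}$ within angle $0.01$ of $(0,1)$. Choose distinct rational unit vectors $f_1,\dots,f_{m-1}$ such that $f_i$ is within angle $0.01$ of $(-1,0)$ if column $i+1$ is a test column, and of $(1,0)$ otherwise. The rational parametrisation of the circle gives such vectors with $O(\log(m+n))$ bits. The gates and keys are as follows.

| Gate | Region | Key |
|---|---|---|
| gate $i$ of $\mathcal U$ | $1.1f_i$ | $0.1f_i$ |
| gate $j$ of $\mathcal V$, $j$ odd | $1.1e_j$ | $0.1e_j$ |
| gate $2j$ of $\mathcal V$ | the region of $P_j$ | $(0,0.05)$ for a top point, $(0,-0.05)$ for a bottom point |

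A horizontal edge between columns $i$ and $i+1$ is associated with gate $i$ of $\mathcal U$ and with the room of its row. A vertical edge between rows $j$ and $j+1$ is associated with gate $j$ of $\mathcal V$ and with the room of its column.

The room of a row or an ordinary column starts at the origin. For each open edge along that row or column, in increasing order, it visits the key of the associated gate and returns to the origin. The room of a test column of type $k$ is $\langle S_k^-,S_k^+\rangle$.

*From a path to a matching.* Rooms of $\pi$ lie within $0.51$ of the origin, and rooms of $\sigma$ lie within $0.1$ of it. So the walkers can move freely while both are in rooms.

For an open edge, the associated room contains a point within distance $1$ of the associated gate. This point is the key or, for a switch, the closest point of the probe. It is also within distance $1$ of the two vertices adjacent to the gate, as these lie in rooms. By convexity, one walker can wait there while the other passes the gate. An open path thus yields a weak matching.

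Suppose the path only goes up and right. Then the keys of each room are needed in the order in which they occur. By rule 2, at most one switch is used in each test column. So neither walker has to turn back.

*From a matching to a path.* Extend each room along its curve up to and including the adjacent gates. We claim that for a closed edge, the associated gate is at distance more than $1$ from the associated extended room. There are three cases.

- The gate is $1.1f_i$. The curve $\sigma$ lies in the union of the strip $|x|\le0.05$ and the disk of radius $0.1$ around the origin. The only point of this union within distance $1$ of the gate is its key, which the extended room does not contain.
- The gate is $1.1e_j$. The same argument applies to $\pi$, with the strip $|y|\le0.05$.
- The gate is $P_j$, so the edge is a closed switch. The probe is too far by definition. The rest of the extended room lies in $\{|x|\ge1/2,\ |y|\le0.05\}$, at distance at least $\sqrt{0.49^2+0.94^2}>1$.

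The pairs of extended rooms divide the parameter space into closed rectangles, one for each grid vertex. Any gate of $\pi$ is more than $1$ away from any gate of $\sigma$, so the points where four rectangles meet are not free. By the claim, two rectangles share a free point only if they are joined by an open edge. A path in the free space therefore yields an open path in the maze. ∎

## 5 Upper Bound Fréchet Distance

We now apply the approach to maximisation.

**Problem 11.** UPPER BOUND (WEAK) FRÉCHET: Given uncertain curves $\mathcal U$ and $\mathcal V$ and $\delta>0$, decide if $d_{\mathrm F}^{\max}(\mathcal U,\mathcal V)>\delta$ (respectively, $d_{\mathrm{wF}}^{\max}(\mathcal U,\mathcal V)>\delta$).

Call a switch *relevant* if its point belongs to the test of its column. We build a maze in which the relevant switches are connected in parallel.

Let $m=3p$, and assign test $i$ to column $3i-1$. Among the edges that are not switches, open exactly the following:

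- all horizontal edges in rows $1$ and $n$;
- all vertical edges in column $3i-2$ except the topmost one;
- all vertical edges in column $3i$ except the bottommost one;
- for each point $P_j$ of test $i$, the edge from $(3i-2,2j)$ to $(3i-1,2j)$ and the edge from $(3i-1,2j+1)$ to $(3i,2j+1)$.

The topmost and bottommost edges of a column are not point edges, so this is a valid maze.

**Theorem 12.** *UPPER BOUND FRÉCHET and UPPER BOUND WEAK FRÉCHET are ∃ℝ-complete in the plane with line segments as regions.*

*Proof.* Take the system of Lemma 8 in the wide mode, the maze above, and the curves of Lemma 10.

Suppose a relevant switch of test $i$ is open. We go right in row $1$, up column $3i-2$, through the switch, up column $3i$, and right in row $n$. This path only goes up and right, so both distances are at most $1$.

Now suppose all relevant switches are closed. Consider the set consisting of row $1$, the vertices of the columns $3i-2$ below row $n$, and the lower ends of the relevant switches. It contains $(1,1)$ but not $(m,n)$, and no open edge leaves it. So $d_{\mathrm F}\ge d_{\mathrm{wF}}>1$.

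Hence either upper bound exceeds $1$ if and only if we can choose the points and probes so that every probe is at distance more than $1$ from the three points of its test. The probes are chosen independently of each other. By Lemma 9, such a choice exists if and only if the system has a solution. ∎

## 6 Weak Fréchet Distance

It remains to minimise the weak Fréchet distance.

**Problem 13.** LOWER BOUND WEAK FRÉCHET: Given uncertain curves $\mathcal U$ and $\mathcal V$ and $\delta>0$, decide if $d_{\mathrm{wF}}^{\min}(\mathcal U,\mathcal V)\le\delta$.

This time we connect the relevant switches in series. This relies on backtracking, since a vertex of $\mathcal V$ has to be revisited for each of its tests.

Let $m=4p+1$, and assign test $i$ to column $4i-2$. We define a simple path $W$ in the grid. Let test $i$ have points $P_a,P_b,P_c$ with $a<b<c$. Starting at $(4i-3,1)$, the path does the following.

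1. It goes up to row $2a$, and then steps right, up, right.
2. It goes up to row $2b$, and then steps left, up, left.
3. It goes up to row $2c$, and then steps right, up, right.
4. It goes up to row $n$, steps right, goes down to row $1$, and steps right.

After the last test, $W$ goes up column $m$ to $(m,n)$. The switches on $W$ are exactly the relevant ones. Among the edges we are free to declare, we open only those of $W$.

**Theorem 14.** *LOWER BOUND WEAK FRÉCHET is ∃ℝ-complete in the plane with line segments as regions.*

*Proof.* Take the system of Lemma 8 in the narrow mode, the maze above, and the curves of Lemma 10.

Every open edge outside $W$ is a point edge. No such edge joins two vertices of $W$:

- in column $4i-3$, the path covers rows $[1,2a]$ and $[2b+1,2c]$, which are not adjacent;
- in column $4i-1$, it covers rows $[2a+1,2b]$ and $[2c+1,n]$, which are not adjacent;
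- in a test column, it covers only the ends of the relevant switches;
- in every other column, it contains all vertical edges.

Each grid vertex lies on at most one point edge, so open edges that leave $W$ are dead ends. Thus an open path from $(1,1)$ to $(m,n)$ exists if and only if all relevant switches are open. By Lemmas 9 and 10, $d_{\mathrm{wF}}^{\min}(\mathcal U,\mathcal V)\le1$ if and only if the system has a solution. ∎

Finally, the planar constructions have a consequence that needs no complexity assumption.

**Corollary 15.** *Each problem in Theorems 12 and 14 has yes-instances with $n$ vertices and $O(\log n)$-bit coordinates, for arbitrarily large $n$, with the following property. Every pair of realisations that certifies the answer has a positive coordinate of value at most $2^{-2^{\Omega(\sqrt n)}}$. Writing such a coordinate as a fraction takes $2^{\Omega(\sqrt n)}$ bits.*

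*Proof.* Use the construction of Lemma 8 for a fixed satisfiable instance, and let $N$ grow. The maze has $O(N)$ rows and columns, so the curves have $O(N^2)$ vertices. Certifying realisations give a solution of the system. By (6), they contain a vertex $(\varepsilon,-1)$ with $0<\varepsilon\le2^{-2^N}$. ∎
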